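# Spectral initial data for precessing compact binaries: Newton corrections in linear memory with a proven iteration bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resolution of globally coupled spectral initial data is limited by the cost of assembling and factoring the Newton Jacobian. We show that both steps can be avoided for binary-neutron-star and black-hole–neutron-star systems with arbitrary spin directions. We give a weak form of the conformal thin-sandwich equations whose principal part, horizon conditions included, is pointwise positive. We discretise it on a multi-domain grid whose flat model operator is factored once and never refreshed. For $N_u$ unknowns of degree $N$, a Newton correction needs $\mathcal O(N_u)$ memory and $\mathcal O(NN_u)$ operations per Krylov iteration. Under scale-invariant bounds on the fields and an explicit condition on the angular degree of the velocity potential, $\mathcal O(\ln\varepsilon^{-1}+\ln\sigma^{-1})$ iterations reduce the residual by a factor $\varepsilon$, where $\sigma$ is the least singular value of the scaled Jacobian. The constant is independent of resolution, mass ratio, separation, and spin direction. Up to these logarithms, the $N^6$ storage and $N^9$ work of block factorisation become $N^3$ and $N^4$. We also show that the fluid condition reflects a physical resonance. All results are analytical.

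## I. Introduction

Waveform models for neutron-star binaries are calibrated on simulations that must reach unequal masses and tilted spins. Every simulation, and every round of eccentricity reduction before it, needs an accurate solution of the constraints coupled to the equations of stellar equilibrium.

Several spectral codes provide such solutions. `LORENE` iterates over model elliptic operators [1], and `SGRID` treats generic stellar spins [2]. `Spells` uses preconditioned Krylov iteration [3], while `Elliptica` combines direct solves with a Schur decomposition [4]. `Kadath` and `FUKA` apply Newton's method to the whole coupled system [5]. `Celephaïs` [6] recently extended that approach to precessing binaries. It assembles a sparse Jacobian, splits it into two parity sectors when the spins allow, and reuses its factors as a preconditioner.

Sparsity between domains does not remove the coupling within a domain. A dense block of order $N^3$ takes $N^6$ words to store and $N^9$ operations to factor. The benchmarks in Table I of Ref. [6] follow this pattern: between $N=9$ and $13$, memory grows as $N_u^{2.2}$ and factorisation time as $N_u^{2.8}$. At $N=15$ the factors no longer fit in memory.

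Better scaling has been obtained for related problems. The multigrid–Schwarz solver of `SpECTRE` shows resolution-independent iteration counts in numerical tests [7], although building its subdomain matrices becomes expensive at high resolution [8]. Multigrid has been applied to the thin-sandwich equations with prescribed matter [9]. De Ceuster and Li use a fixed, separable preconditioner for the scalar puncture equation [10]. We know of no proven iteration bound for the coupled system with horizons and self-consistent fluids.

Here we prove one. The framework is preconditioning by an equivalent operator with a compact remainder [11,12]. Three obstacles prevent its direct use:

1. The horizon conditions couple the shift and the conformal factor at principal order.
2. The fluid equation degenerates, and changes type, near the stellar surface.
3. The domain is unbounded and contains objects of very different sizes.

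We resolve them in Lemmas 1–3.

Section II derives the Newton operator in weak form. Section III constructs the grid and preconditioner and counts their cost. Section IV proves the iteration bound. Section V examines the fluid condition and compares costs with Ref. [6], and Sec. VI lists the limitations. We use $G=c=M_\odot=1$.

## II. Weak form of the XCTS equations

We treat the same conformally flat, maximally sliced extended conformal thin-sandwich (XCTS) system as Ref. [6]. All derivatives and contractions are flat. The shift is $\beta=\beta_0+\beta_{\rm co}$, where $\beta_{\rm co}$ contains the orbital rotation, infall, and boost. With $(\mathbb L v)^{ij}=\partial^iv^j+\partial^jv^i-\frac23\delta^{ij}\partial_kv^k$, set

$$
P=\ln\Psi,\qquad Q=\ln(\alpha\Psi),\qquad b=\alpha\Psi^{-2}=e^{Q-3P},\qquad \Sigma=b^{-1}\mathbb L\beta_0 .
$$

Then $\hat A^{ij}=\Psi^4\Sigma^{ij}/2$, and the field equations become

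$$
\begin{aligned}
-\Delta P&=G_P:=|\nabla P|^2+\tfrac1{32}|\Sigma|^2+2\pi\Psi^4E,\\
-\Delta Q&=G_Q:=|\nabla Q|^2-\tfrac7{32}|\Sigma|^2-2\pi\Psi^4(E+2S),\\
-\partial_j\Sigma^{ij}&=G^i:=4\Sigma^{ij}\partial_jP-16\pi\Psi^6J^i .
\end{aligned}\tag{1}
$$

Here $E$, $S$, and $J^i$ are the perfect-fluid sources. The fields $P$, $Q$, and $\beta_0$ vanish at infinity.

### A. Horizon boundary conditions

On an excision sphere of radius $R$ with outward normal $\tilde s$, the quasiequilibrium conditions [6,13] read

$$
\partial_{\tilde s}P=-\frac1{2R}-\frac18\Sigma_{\tilde s\tilde s},\qquad
\partial_{\tilde s}Q=0,\qquad
\beta=b\,\tilde s+\Omega_{\rm BH}\xi_{\rm BH}.\tag{2}
$$

The rotational field $\xi_{\rm BH}$ may have any axis. Well-posedness results exist for related conditions in the transverse-traceless decomposition [14], and Ref. [15] discusses the difficulty of extending them to XCTS. In a weak form, the trouble is that the boundary value $\Sigma_{\tilde s\tilde s}$ is not controlled by the energy of the shift. We remove it by linking the test functions.

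Let $\chi$ fall linearly from one to zero across the first grid layer outside the horizon, and put $e=\chi\tilde s$, so that $|e|\le1$. If there is no black hole, $\chi=0$. Write

$$
\beta_0=B+be+\chi(\Omega_{\rm BH}\xi_{\rm BH}-\beta_{\rm co}).
$$

The last condition in Eq. (2) becomes $B=0$ on the horizon. Take test functions $\bar y=(\bar y_P,\bar y_Q,\bar z)$ with $\bar z=0$ there, and define

$$
Y=\bar y_P\,e+\frac{\bar z}{3b},\tag{3}
$$

$$
\mathcal R=\int\Big[\nabla P\!\cdot\!\nabla\bar y_P+\nabla Q\!\cdot\!\nabla\bar y_Q+\tfrac18\Sigma^{ij}\partial_jY_i-G_P\bar y_P-G_Q\bar y_Q-\tfrac18G^iY_i\Big]-\frac1{2R}\oint\bar y_P .\tag{4}
$$

Integration by parts gives Eq. (1), tested against $(\bar y_P,\bar y_Q,Y/8)$, plus

$$
-\oint\Big[\bar y_P\Big(\partial_{\tilde s}P+\tfrac18\Sigma_{\tilde s\tilde s}+\tfrac1{2R}\Big)+\bar y_Q\,\partial_{\tilde s}Q\Big].
$$

Hence $\mathcal R=0$ for all $\bar y$ is equivalent to Eqs. (1) and (2). The surface term in Eq. (4) does not depend on the fields, so it drops out of their Jacobian.

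### B. Matter sources and the stellar surface

We use the constant-rotational-velocity construction [16], with an arbitrary spin field $s^i$. Let $h$ be the specific enthalpy, $\rho(h)$ the rest-mass density, and $W$ the Lorentz factor. Then

$$
\hat u=\nabla\phi+\Psi^4s,\qquad (hW)^2=h^2+\Psi^{-4}|\hat u|^2,\qquad U=\frac{\hat u}{\Psi^4hW},\qquad V=\alpha U-\beta .
$$

The Bernoulli relation and the weak continuity equation are

$$
\frac{\alpha h}{W}+V\!\cdot\!\nabla\phi=C_{\rm B},\qquad \int\rho\,\Psi^6W\,V\!\cdot\!\nabla\bar\phi=0 .\tag{5}
$$

We use the first to eliminate $h$. Its left-hand side equals $\alpha hW-\alpha s\cdot\hat u/(hW)-\beta\cdot\nabla\phi$. At fixed metric, its variation therefore gives

$$
\delta h=-\frac{W\,Z\cdot\nabla\delta\phi}{\alpha(1+\varpi)},\qquad
\varpi=\frac{s\cdot\hat u}{(hW)^2},\qquad
Z=V+\alpha\varpi U-\frac{\alpha s}{hW}.
$$

Metric variations add terms that contain no derivatives. Every matter integrand vanishes at the stellar surface, so displacing the surface produces no boundary term.

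With $\rho_h=\mathrm d\rho/\mathrm dh$, the derivative of the continuity equation with respect to $\phi$ is

$$
\mathcal F=\int\Big[\rho\,\nabla\bar\phi\cdot\mathsf M\nabla\delta\phi-\kappa\rho_h\,(Z\!\cdot\!\nabla\delta\phi)(V\!\cdot\!\nabla\bar\phi)\Big],\tag{6}
$$

where

$$
\kappa=\frac{\Psi^6W^2}{\alpha(1+\varpi)},\qquad
\mathsf M=\frac{\Psi^6}{h}\Big[\alpha\Psi^{-4}I-\beta\otimes U+\frac{(\beta+W^2V)\otimes Z}{\alpha(1+\varpi)}\Big].
$$

### C. Admissible states and the Newton operator

Let object $A$ have centre $\boldsymbol x_A$, nominal radius $R_A$, and surface $r_A=\varrho_A(\hat n)$, where $r_A=|\boldsymbol x-\boldsymbol x_A|$. The separation is $a$. Inside a star, put $t=r_A/\varrho_A(\hat n)$ and $d=1-t^2$. Define

$$
\mathcal W=\sum_A\frac{R_A^2}{(R_A+r_A)^4}.
$$

We call a state *admissible*, with constants $\Lambda$ and $n>4/3$, if the following hold.

* **(H1)** $\Lambda^{-1}\le\varrho_A/R_A\le\Lambda$, $|\nabla_S\ln\varrho_A|\le\Lambda$, and $R_A,\varrho_A\le0.45a$. Here $\nabla_S$ is the gradient on the unit sphere.
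* **(H2)** $|P|,|Q|\le\Lambda$ and $|\nabla P|^2+|\nabla Q|^2+|\nabla\beta_0|^2\le\Lambda\mathcal W$.
* **(H3)** In each star, $R_A^2\rho\le\Lambda d^n$ and $0\le R_A^2\rho_h\le\Lambda d^{n-1}$. Also $h,|\nabla\phi|,|s|,|\beta|\le\Lambda$ and $1+\varpi\ge\Lambda^{-1}$.

These conditions are scale invariant and make no reference to spin directions. Condition (H2) is the usual inverse-square fall-off around each object. Condition (H3) allows a surface adiabatic index $1+1/n<7/4$, which includes $4/3$ and $5/3$.

The system also contains a fixed number $n_s$ of scalar unknowns, such as $\Omega$ and $C_{\rm B}$, and equally many scalar conditions. Their form plays no role below. Throughout, $C$ and the constants implied by $\asymp$ depend only on $\Lambda$, $n$, and $n_s$.

Write $y=(y_P,y_Q,z)=(\delta P,\delta Q,\delta B)$. Then

$$
\delta\Sigma=b^{-1}\mathbb L\big[z+be(y_Q-3y_P)\big]-(y_Q-3y_P)\Sigma .
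$$

To the derivative of Eq. (4) we add

$$
\frac1{24}\int\big[\partial_i(b^{-2}\bar z^i)\,\partial_jz^j-\partial_j(b^{-2}\bar z^i)\,\partial_iz^j\big],
$$

which vanishes identically by integration by parts. The field part of the Newton operator is then $\mathcal A+\sum_A\mathcal F_A+\mathcal K$.

The form $\mathcal A$ collects all terms with one derivative on $y$ and one on $\bar y$. Put $T_{ij}=b^{-1}\partial_jz_i$ and $\bar T_{ij}=b^{-1}\partial_j\bar z_i$, and let

$$
\langle T,\bar T\rangle=T_{ij}\bar T_{ij}+T_{ij}\bar T_{ji}-\tfrac23\operatorname{tr}T\operatorname{tr}\bar T .
$$

Then

$$
\begin{aligned}
\mathcal A=\int\Big[&\nabla y_P\!\cdot\!\nabla\bar y_P+\nabla y_Q\!\cdot\!\nabla\bar y_Q
+\tfrac18\big\langle T+e\otimes\nabla(y_Q-3y_P),\;e\otimes\nabla\bar y_P+\tfrac13\bar T\big\rangle\\
&+\tfrac1{24}\big(\operatorname{tr}T\operatorname{tr}\bar T-T_{ij}\bar T_{ji}\big)\Big].
\end{aligned}\tag{7}
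$$

In every other vacuum term, each missing derivative falls on the background or on $e$, and contributes at most $C\mathcal W^{1/2}$. Every matter term carries a factor $\rho$, $\rho_h$, or the pressure, which is at most $\rho h$. The integrand of $\mathcal K$ is therefore bounded by

$$
C\big[\mathcal W^{1/2}(|y||\nabla\bar y|+|\nabla y||\bar y|)+\mathcal W|y||\bar y|\big]
+\frac{C d^{n-1}}{R_A^2}\big[|y||\bar y|+|y||\nabla\bar\phi|+|\nabla\delta\phi||\bar y|\big],\tag{8}
$$

where the second group is present only inside the stars.

## III. Multi-domain discretisation and a fixed preconditioner

### A. Domain decomposition

Place the centres at $x=\pm a/2$ on the $x$ axis. Cut the ball $|\boldsymbol x|\le a$ along the plane $x=0$. This leaves two half-balls and an exterior region, separated by three faces: two hemispheres and a flat disc.

Seen from $\boldsymbol x_A$, each of the two adjacent faces covers a spherical cap. We parametrise each cap by the unit disc $|\zeta|\le1$, using the azimuthal equal-area map. By mirror symmetry, the two parametrisations of the flat face agree. Let $\varrho_{\rm out}(\hat n)$ be the distance from $\boldsymbol x_A$ to the face.

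Every domain is an image of the cylinder $0\le t\le1$, $|\zeta|\le1$:

| Domain | Map | Scale $\ell$ | Weights $(w_1,w_2)$ |
|---|---|---|---|
| star | $r_A=t\varrho_A$ | $R_A$ | $(t^2,1)$ |
| layer $k=0,\dots,K_A-1$ | $r_A=\varrho_A(\varrho_{\rm out}/\varrho_A)^{(k+t)/K_A}$ | $R_A(a/R_A)^{k/K_A}$ | $(1,1)$ |
| exterior | $\boldsymbol x=\boldsymbol x_{\rm face}(\zeta)/t$ | $a$ | $(1,t^{-2})$ |

Each entry consists of two domains, one per cap. We take $K_A=\lceil\log_2(a/R_A)\rceil$, so the number of domains is $D=\mathcal O(\ln(a/R_{\min}))$. Geometric layering is also used in Ref. [17].

Each gravitational field is a polynomial of degree $N$ in $t$ and total degree $N$ in $\zeta$ on every domain. It is continuous across interfaces, single valued at stellar centres, and zero at infinity. The field $z$ also vanishes on the horizon. In a star we set $\delta\phi=R_Af$, with

$$
f\in\operatorname{span}\{t^kY_{lm}:1\le k\le N,\ l\le L\},\qquad L\le N .
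$$

Omitting $k=0$ fixes the additive constant. Test and trial spaces coincide, and $N_u\asymp DN^3$.

These spaces are spectrally accurate. In $t$, use Lobatto interpolation. In $\zeta$, write a function as the harmonic extension of its boundary values plus $(1-|\zeta|^2)g$. Truncate the Fourier series of the first part, and project $g$ onto polynomials of degree $N-2$. Both operations preserve matching traces. For fields that are smooth on each closed cylinder, they converge faster than any power of $N$.

### B. Model energy and quadrature

The preconditioner is the matrix of the norm

$$
\|(y,f)\|^2=\mathcal B(y)+\sum_{\rm stars}R_A\,\mathcal E(f_A),\tag{9}
$$

where, with $X=t\hat n$,

$$
\mathcal B(y)=\sum_{\rm domains}\ell\int\big(w_1|\partial_ty|^2+w_2|\nabla_\zeta y|^2\big)\,\mathrm dt\,\mathrm d^2\zeta,\qquad
\mathcal E(f)=\int_{|X|<1}d^n|\nabla f|^2\,\mathrm d^3X .
$$

By (H1), $\partial_t\ln r_A\asymp1$ and $|\nabla_\zeta\ln r_A|\le C$ in every layer. Changing variables on each type of domain gives, pointwise,

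$$
|\nabla y|^2\,\mathrm d^3x\asymp\ell\big(w_1|\partial_ty|^2+w_2|\nabla_\zeta y|^2\big)\,\mathrm dt\,\mathrm d^2\zeta,\qquad
\mathcal W\,\mathrm d^3x\asymp c_{\rm dom}\,w_1\,\mathrm dt\,\mathrm d^2\zeta,\tag{10}
$$

with $c_{\rm dom}$ constant on each domain.

On the disc we use $N+1$ Gauss nodes in $|\zeta|^2$ and $2N+1$ equally spaced azimuths. This rule is exact for polynomials in $\zeta$ of degree $2N$. It is also exact for spherical polynomials of that degree, because the equal-area map has constant Jacobian and makes the polar cosine linear in $|\zeta|^2$.

In $t$ we use $N+3$ Gauss nodes, with weight $1$ for vacuum terms and weight $d^{n-2}$ for matter terms. The rules have positive weights and integrate $\mathcal B$ and $\mathcal E$ exactly. In the exterior, this uses the fact that $y/t$ is a polynomial.

From now on $\mathcal A$, $\mathcal F$, and $\mathcal K$ denote the quadrature sums. The estimates below thus apply to the matrix that a code would use.

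### C. Azimuthal sectors and operation count

**Proposition 1.** *The matrix of Eq. (9) has a Cholesky factorisation that takes $\mathcal O(DN^4)$ operations to compute, $\mathcal O(DN^3)$ words to store, and $\mathcal O(DN^3)$ operations to solve with. The Newton matrix and its transpose can be applied in $\mathcal O(DN^4)$ operations with $\mathcal O(DN^3)$ storage.*

The proof combines fast diagonalisation, static condensation, and sum factorisation [18–20].

*Proof.* The form $\mathcal B$ is invariant under rotation about the line of centres, whatever the spins. It therefore splits into $2N+1$ Fourier sectors.

In sector $m$, choose a disc basis consisting of one boundary function, with radial factor $|\zeta|^{|m|}$, and interior functions that vanish at $|\zeta|=1$. Choose the interior functions to diagonalise the mass and stiffness matrices together. In $t$, take the end-point functions and interior functions that diagonalise $\int w_1(\partial_tu)^2$ and $\int w_2u^2$ together. This requires $\mathcal O(N)$ eigenproblems of order $\mathcal O(N)$.

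In the product basis, the interior block of each domain is diagonal. Each interior unknown couples to at most five interface unknowns: one on the side of the cylinder, two on its ends, and two on its rims. Eliminating the interior thus costs $\mathcal O(N^2)$ per domain and sector.

There remain $\mathcal O(N)$ unknowns per layer and sector. The layers form two chains that meet at the exterior domains. Elimination along the chains involves $\mathcal O(D)$ blocks of order $\mathcal O(N)$. It costs $\mathcal O(DN^3)$ per sector, and the factors occupy $\mathcal O(DN^2)$ words. Summing over sectors gives the stated counts. The form $\mathcal E$ is diagonal in $(l,m)$, with one radial matrix of order $N$ for each $l$, and obeys the same bounds.

The Newton form is a sum over nodes of a fixed-size coefficient matrix acting on field values and gradients. These values follow from three successive one-dimensional transforms, each costing $\mathcal O(N^4)$ per domain. The transposed transforms apply the test functions. Transposing the nodal matrices gives the transposed operator. The scalar rows and columns are stored as $2n_s$ vectors. ∎

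The preconditioner depends only on $N$, $L$, $n$, $a$, and the nominal radii. It does not change during the Newton iteration.

## IV. Convergence of the preconditioned Krylov solve

### A. Positivity of the gravitational block

The factor $1/(3b)$ in Eq. (3) was chosen to cancel a cross term. This way of adapting test functions is related to $T$-coercivity [21].

**Lemma 1.** *At every point, the integrand of $\mathcal A(y,y)$ is at least*

$$
\frac5{12}\Big(|\nabla y_P|^2+|\nabla y_Q|^2+\frac{|\nabla z|^2}{24b^2}\Big).
$$

*Consequently $\mathcal A(y,y)\ge c_g\mathcal B(y)$, with $c_g>0$ depending only on $\Lambda$, and $|\mathcal A(y,\bar y)|\le C\,\mathcal B(y)^{1/2}\mathcal B(\bar y)^{1/2}$.*

*Proof.* Put $u=\nabla y_P$ and $v=\nabla y_Q$. In Eq. (7), the terms coupling $u$ and $T$ are

$$
\tfrac18\langle T,e\otimes u\rangle-\tfrac18\langle e\otimes u,T\rangle=0 .
$$

The terms quadratic in $T$ sum to $[|T|^2+\frac13(\operatorname{tr}T)^2]/24$. With $\gamma=|T|/\sqrt{24}$, the integrand is therefore at least

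$$
|u|^2+|v|^2+\gamma^2-\tfrac38\langle e\otimes u,e\otimes u\rangle+\tfrac18\langle e\otimes v,e\otimes u\rangle+\tfrac1{24}\langle e\otimes v,T\rangle .
$$

The bracket is positive semidefinite, with $\langle T,T\rangle\le2|T|^2$ and

$$
\langle e\otimes u,e\otimes u\rangle=|e|^2|u|^2+\tfrac13(e\cdot u)^2\le\tfrac43|u|^2 .
$$

The Cauchy–Schwarz inequality now gives the lower bound

$$
\tfrac12|u|^2+|v|^2+\gamma^2-\tfrac16|u||v|-\tfrac13|v|\gamma\;\ge\;\tfrac5{12}|u|^2+\tfrac34|v|^2+\tfrac56\gamma^2 .
$$

The remaining claims follow from Eq. (10) and the positivity and exactness of the quadrature. ∎

### B. The degenerate fluid block

Let $\mathsf G=R_A^{-1}\partial\boldsymbol x/\partial X$. On the unit ball, Eq. (6) takes the form

$$
\mathcal F_A=R_A\int\big[d^n\,\nabla\bar f\cdot\hat{\mathsf M}\nabla f-2n\,d^{n-1}(\hat Z\!\cdot\!\nabla f)(\hat V\!\cdot\!\nabla\bar f)\big]\,\mathrm d^3X,\tag{11}
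$$

where

$$
\hat{\mathsf M}=\frac{R_A^2\rho\det\mathsf G}{d^n}\,\mathsf G^{-1}\mathsf M\mathsf G^{-\top},\qquad
(\hat Z,\hat V)=\Big(\frac{R_A^2\kappa\rho_h\det\mathsf G}{2n\,d^{n-1}}\Big)^{1/2}\mathsf G^{-1}(Z,V).
$$

These coefficients are bounded for admissible states. Let $m_0$ be the least eigenvalue of the symmetric part of $\hat{\mathsf M}$ over all nodes.

Split the two transport operators into a part tangent to spheres and a remainder:

$$
\hat V\!\cdot\!\nabla=V_T\!\cdot\!\nabla_S+d\,V_I\!\cdot\!\nabla,\qquad
\hat Z\!\cdot\!\nabla=Z_T\!\cdot\!\nabla_S+Z_I\!\cdot\!\nabla .
$$

Denote by $v_T,v_I,z_T,z_I$ the largest norms of these four vectors over the nodes. Such a splitting always exists, because $d>0$ at the nodes. If $\hat V$ is Lipschitz along rays and tangent to the surface, as equilibrium requires, then $v_I$ can be bounded independently of $N$. We do not assume that $Z$ is tangent, since it generally is not for a spinning, tidally deformed star.

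Define

$$
\mu_L=(L+1)\,v_T\,(z_T+2nc_nz_I)+2n\,v_I\,(z_T+z_I),\qquad
c_n=\frac{(1+\sqrt{2n})^2}{2(n-1)\sqrt{2n}} .\tag{12}
$$

Both $m_0$ and $\mu_L$ can be evaluated in one pass over the nodes.

**Lemma 2.** *For every radial degree $N$,*

$$
\mathcal F_A(f,f)\ge(m_0-\mu_L)R_A\mathcal E(f),\qquad
|\mathcal F_A(f,\bar f)|\le(C+\mu_L)R_A\,\mathcal E(f)^{1/2}\mathcal E(\bar f)^{1/2}.
$$

*Proof.* Let $g=g_0(t)Y_{lm}$, with $Y_{lm}$ real and normalised. Expanding the square and integrating by parts verifies

$$
\int w|\nabla g|^2=\int_0^1w\,(tg_0'-lg_0)^2\,\mathrm dt+l\int\frac{-w'}{t}\,g^2\tag{13}
$$

for any radial weight with $w(1)=0$. For $w=d^n$ this gives $2nl\int d^{n-1}g^2\le\mathcal E(g)$. Multiply by $l+1$ and sum over harmonics to obtain

$$
2n\int d^{n-1}|\nabla_Sf|^2\le(L+1)\,\mathcal E(f).\tag{14}
$$

Next let $l\ge1$ and $I^2=\int d^{n-2}g^2$. The identity $\int\nabla\cdot(Xd^{n-1}g^2)=0$ reads

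$$
2(n-1)I^2=(2n+1)\int d^{n-1}g^2+2\int d^{n-1}g\,X\!\cdot\!\nabla g .
$$

The first integral on the right is at most $I(\int d^ng^2)^{1/2}\le I[\mathcal E(g)/2n]^{1/2}$. The second is at most $I\mathcal E(g)^{1/2}$. Hence $I^2\le c_n^2\mathcal E(g)$, and

$$
\int d^{n-2}|\nabla_Sf|^2\le c_n^2(L+1)^2\,\mathcal E(f).\tag{15}
$$

The matter quadrature is exact for every integral in Eqs. (14) and (15).

Now expand the second term of Eq. (11) and apply the Cauchy–Schwarz inequality to the quadrature sums. In units of $R_A\mathcal E(f)^{1/2}\mathcal E(\bar f)^{1/2}$:

* the $Z_TV_T$ term is at most $(L+1)z_Tv_T$, by Eq. (14);
* the $Z_IV_T$ term is at most $2nc_n(L+1)z_Iv_T$, by Eq. (15);
* the two $V_I$ terms carry the weight $d^n$, and total at most $2nv_I(z_T+z_I)$ because $|\nabla_Sf|\le|\nabla f|$.

These bounds sum to $\mu_L$. The first term of Eq. (11) is bounded below by $m_0$ and above by $C$. ∎

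### C. Lower-order couplings and the mass ratio

We use the Cwikel–Lieb–Rozenblum inequality [22] in the following form. For $\mathcal V\ge0$ on $\mathbb R^3$, any subspace on which $\int|\nabla u|^2<\int\mathcal Vu^2$ for all $u\neq0$ has dimension at most $0.116\int\mathcal V^{3/2}$.

**Lemma 3.** *In the norm (9), $\|\mathcal K\|\le C$. For each $\theta>0$, $\mathcal K$ is the sum of a form of norm at most $\theta/2$ and a form of rank at most $C\theta^{-3}$.*

*Proof.* Let $\mathcal W_*$ equal $\mathcal W$ outside the stars and $\mathcal W+R_A^{-2}d^{n-2}$ inside star $A$. Each summand has a scale-invariant $L^{3/2}$ norm. For example,

$$
\int_{\mathbb R^3}\frac{R_A^3\,\mathrm d^3x}{(R_A+r_A)^6}=\frac{2\pi}{15}.
$$

The stellar summand lies in $L^{3/2}$ because $n>4/3$. Thus $\int\mathcal W_*^{3/2}\le C$, whatever the radii and separation.

Let $|y|_*^2$ be the quadrature value of $\int\mathcal W_*|y|^2$, with the matter rule used for the stellar summand. By Eq. (10) and exactness for the model weights, $|y|_*^2\asymp\int\mathcal W_*|y|^2$. Write $\mathsf x=(y,f)$. Equation (8) and the Cauchy–Schwarz inequality give

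$$
|\mathcal K(\mathsf x,\bar{\mathsf x})|\le C\big(|y|_*\|\bar{\mathsf x}\|+\|\mathsf x\||\bar y|_*+|y|_*|\bar y|_*\big).
$$

Extend $y$ into an excised ball by inversion in its boundary. The energy added is $\int(R/r)^2|\nabla y|^2$, taken over the exterior, so the total at most doubles. The Hölder and Sobolev inequalities then give $|y|_*\le C\|\mathsf x\|$. Therefore $\|\mathcal K\|\le C$ and

$$
|\mathcal K(\mathsf x,\bar{\mathsf x})|\le C_1\big(|y|_*\|\bar{\mathsf x}\|+\|\mathsf x\||\bar y|_*\big).\tag{16}
$$

Diagonalise $|y|_*^2$ with respect to $\mathcal B$, one field component at a time. On the span of the eigenvectors with eigenvalue above $\tau^2$, the extended functions satisfy $\int|\nabla y|^2<C\tau^{-2}\int\mathcal W_*|y|^2$. The Cwikel–Lieb–Rozenblum inequality bounds the dimension of this span by $C\tau^{-3}$.

Let $\Pi$ be the orthogonal projector onto the span, and take $\tau=\theta/(4C_1)$. By Eq. (16), $(1-\Pi)\mathcal K(1-\Pi)$ has norm at most $\theta/2$. It differs from $\mathcal K$ by a form of rank at most $2\operatorname{rank}\Pi$. ∎

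### D. Iteration bound

Use the Cholesky factor of Proposition 1 to pass to a basis that is orthonormal for Eq. (9). Normalise the scalar columns, and then the scalar rows, to unit length. Call the resulting Newton matrix $\mathsf J$ and its least singular value $\sigma$. We assume $\sigma>0$, as a direct solve also must.

We solve for the correction by conjugate gradients on the normal equations (CGNR), which keeps a fixed number of vectors.

**Theorem.** *Consider an admissible state and any $0<\theta\le c_g$. Let $\nu$ be the number of singular values of the fluid blocks that lie below $\theta$. There are*

$$
\Gamma\le C(1+\mu_L),\qquad n_{\rm out}\le\nu+2n_s+C\theta^{-3},
$$

*such that CGNR, in exact arithmetic, reduces the residual by a factor $\varepsilon$ within*

$$
k=n_{\rm out}+\Big\lceil\frac\Gamma\theta\Big(\ln\frac2\varepsilon+2n_{\rm out}\ln\frac\Gamma\sigma\Big)\Big\rceil\tag{17}
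$$

*iterations. The memory is $\mathcal O(N_u)$ and the total work is $\mathcal O(kNN_u)$.*

*In particular, if $m_0>0$ and $\mu_L\le m_0/2$, then*

$$
\text{work}\;\le\;C'\,N^4\,\ln\frac a{R_{\min}}\,\Big(1+\ln\frac1\varepsilon+|\ln\sigma|\Big),\tag{18}
$$

*where $C'$ depends only on $\Lambda$, $n$, $n_s$, and $m_0$.*

*Proof.* Lemmas 1–3 and the normalisation give $\Gamma:=\max(\|\mathsf J\|,c_g)\le C(1+\mu_L)$.

By Lemma 1, the matrix $\operatorname{diag}(\mathcal A,\mathcal F,\theta I_{n_s})$ has exactly $\nu$ singular values below $\theta$. Adding the small part of $\mathcal K$ leaves at most $\nu$ below $\theta/2$. The rest of $\mathsf J$ has rank at most $2n_s+C\theta^{-3}$. Restricting to its kernel and using the min–max principle, we find that the number $n_{\rm out}$ of singular values of $\mathsf J$ below $\theta/2$ obeys the stated bound. Call these values $\sigma_j$.

After $k$ steps, CGNR minimises $\|p(\mathsf J\mathsf J^\top)\mathsf r_0\|$ over polynomials of degree $k$ with $p(0)=1$, where $\mathsf r_0$ is the initial residual. Following Ref. [23], choose

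$$
p(\lambda)=p_{\rm Ch}(\lambda)\prod_{j=1}^{n_{\rm out}}\big(1-\lambda/\sigma_j^2\big),
$$

where $p_{\rm Ch}$ is the normalised Chebyshev polynomial of degree $k-n_{\rm out}$ for the interval $[\theta^2/4,\Gamma^2]$. The product vanishes at every outlier and is at most $(\Gamma/\sigma)^{2n_{\rm out}}$ in modulus on the interval. Hence

$$
\frac{\|\mathsf r_k\|}{\|\mathsf r_0\|}\le2\Big(\frac\Gamma\sigma\Big)^{2n_{\rm out}}\Big(\frac{2\Gamma-\theta}{2\Gamma+\theta}\Big)^{k-n_{\rm out}}
\le2\Big(\frac\Gamma\sigma\Big)^{2n_{\rm out}}e^{-\theta(k-n_{\rm out})/\Gamma}.
$$

This proves Eq. (17), and Proposition 1 gives the costs. If $\mu_L\le m_0/2$, take $\theta=\min(c_g,m_0/2)$. Lemma 2 then gives $\nu=0$, and Eq. (18) follows. ∎

The Jacobian need not be definite, and the gravitational field need not be weak. Proximity to a singular Jacobian costs only a logarithm.

Refinement alone does not drive $\sigma$ to zero, by the standard argument of Ref. [24]. Fix the state and $L$, integrate exactly, and suppose $\mu_L<m_0$ with the extrema taken over the whole star. Suppose also that the scalar rows and columns are bounded functionals and that the limiting operator is injective. If unit vectors satisfied $\mathsf J\mathsf x_N\to0$, every weak limit would lie in the kernel and so vanish. The scalar components would tend to zero, and so would $|y_N|_*$, by compactness. Testing the field equations with $\mathsf x_N$ would then contradict Lemmas 1 and 2 and Eq. (16).

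When $\mu_L$ is large, one may instead factor the fluid blocks alone and multiply their rows by the inverse. These blocks become the identity, and $C_1$ grows by at most a factor $\max(1,\|\mathcal F^{-1}\|)$. The proof then gives Eq. (17) for the rescaled matrix with $\nu=0$, and with constants depending on $\|\mathcal F^{-1}\|$ in place of $\mu_L$. The extra cost is one dense matrix of order $N(L+1)^2$ per star.

## V. Assessment of the bounds

### A. Surface resonances and the fluid condition

Equation (12) is linear in $L$ and quadratic in the internal velocities. For an irrotational star, whose velocities in the orbital frame scale as $\Omega R_A$, it admits $L\lesssim\Omega^{-2}$. We now show that this scaling cannot be improved.

Take a static spherical star of mass $M$ and areal radius $R_s$, with a polytropic surface layer, and view it in a frame rotating at rate $\Omega$. With $\phi=0$, $s=0$, and $\beta=\Omega\partial_\varphi$, it solves Eqs. (1) and (5) exactly. Here $Z=V=-\beta$, and with exact integration Eq. (6) is the symmetric form

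$$
\mathcal F(g,g)=\int\Big[w|\nabla g|^2-\Omega^2\frac{\Psi^6\rho_h}{\alpha}(\partial_\varphi g)^2\Big],\qquad w=\frac{\rho\alpha\Psi^2}{h}.
$$

The function $g=\operatorname{Re}(x+iy)^L$ belongs to our fluid space. It annihilates the square in Eq. (13), so

$$
\mathcal F(g,g)=L\,(\omega_L^2-L\Omega^2)\int\frac{\Psi^6\rho_h}{\alpha}g^2,\qquad
\omega_L^2=\frac{\int(-w')\,r^{2L+1}\,\mathrm dr}{\int\alpha^{-1}\Psi^6\rho_h\,r^{2L+2}\,\mathrm dr}.
$$

As $L\to\infty$, both integrals concentrate at the surface, where $\rho/\rho_h\to0$. Since $\alpha h$ is constant, the ratio tends to the surface value of $\alpha\alpha'/(r\Psi^4)$. Matching to the Schwarzschild exterior gives

$$
\omega_L^2\to\omega_s^2=\frac M{R_s^3}\sqrt{1-\frac{2M}{R_s}} .
$$

The form is positive definite at $\Omega=0$ and takes negative values once $L\Omega^2>\omega_L^2$. By continuity we obtain the following.

**Proposition 2.** *For this background, the fluid block of angular degree $L$ is singular at some frequency with $\Omega^2\le[1+o(1)]\,\omega_s^2/L$.*

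Uniform invertibility of the fluid block thus cannot extend beyond $L_*\simeq\omega_s^2/\Omega^2$. Physically, a surface gravity mode of frequency $\omega_s\sqrt L$ resonates with $L\Omega$, an effect known in asynchronous stellar binaries [25]. The potential equation is elliptic at frozen enthalpy, but its full Newton linearisation is not.

For orientation, take $R_s\simeq8.9$ and Keplerian frequencies. The nonspinning star in the $1.35+1.35$ benchmark of Ref. [6], at $a=35$, has $L_*\approx25$. The star in its mass-ratio-10 benchmark, at $a=200$, has $L_*\approx800$. Both values exceed the orders $N\le17$ used there. These estimates locate the obstruction. They do not verify the more conservative condition $\mu_L\le m_0/2$, which rapid spin makes harder to meet.

### B. Cost comparison

At fixed domain count, the costs of one Newton correction compare as follows.

| | Factored Jacobian with dense domain blocks [6] | This work |
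|---|---|---|
| Memory | $N^6$ | $N^3$ |
| Factorisation | $N^9$, at each refresh | $N^4$, once |
| One Krylov iteration | $N^6$ | $N^4$ |
| Preconditioner sectors | 2, for spins in the $x$–$z$ plane | $2N+1$, for any spins |
| Iteration count | empirical | Eq. (17) |

As a concrete count, take two stars with $K_A=3$ and $N=L=14$. There are 18 domains, about $1.4\times10^5$ unknowns, and $17\times15\times29$ vacuum nodes per domain. A full $20\times20$ coefficient matrix at every node occupies $0.43$ GB in double precision. The factors, matter coefficients, and work vectors add about $0.1$ GB. Factoring both fluid blocks, if desired, adds $0.16$ GB.

Reference [6] measured $13.9$ GB for $1.2\times10^5$ unknowns. Our figure counts arrays and is not a measurement, and the two grids need not have equal accuracy per unknown.

## VI. Conclusion

A fully coupled Newton correction for precessing binary initial data can be computed in memory proportional to the number of unknowns. When $\mu_L\le m_0/2$, the work is $\mathcal O(N_u^{4/3})$ up to logarithms, compared with the cubic growth of Jacobian factorisation. Among admissible states, the mass ratio enters only through the logarithmic number of layers and through $\ln\sigma$. The result rests on a pointwise positive treatment of the horizon conditions, a fluid estimate that is uniform in radial degree, and a scale-invariant count of the remaining couplings.

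Several limitations remain. The method changes the discretisation and has not been implemented. The constants in Eq. (17) are not optimised and may be large, so we claim no wall-clock speed-up at present production resolutions. The theorem concerns the linear solve in exact arithmetic. It assumes admissibility and nonsingularity, and does not establish convergence of the outer iteration that updates the stellar surfaces. Finally, surface layers with $n\le4/3$, including the $n=1$ polytrope, lie outside Lemma 3.
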